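\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide,hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A criterion for the Stokes-Brinkman limit]{On a necessary and sufficient
condition for the Stokes-Brinkman limit in a perforated domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Stokes equations in a bounded three-dimensional domain from which many
small balls are removed. The balls have arbitrary radii, may overlap, and carry
non-zero boundary data. We assume that the empirical measure of the centers, weighted
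by the radii, has a limit in the Kato class. We prove that the Stokes-Brinkman system
governs the limit of all finite-energy solutions if and only if the Coulomb potential
created at a typical hole by its close neighbors tends to zero. This gives the optimal
form of a theorem of Hillairet. It also yields the Brinkman law for stationary ergodic
families of balls under the sole first moment condition on the radii, the endpoint
case of a theorem of Giunti and H\"ofer. The main tool is an operator which makes a
divergence-free field vanish on any finite union of balls without increasing its
Dirichlet energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. For each $N\in\mathbb N$, we are
given a finite family of balls $B_i^N=B(h_i^N,a_i^N)$, $i\in\mathcal I^N$, with
$h_i^N\in\Omega$ and $a_i^N>0$. These ``holes'' may meet each other and
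$\partial\Omega$. Given $f^N\in H^{-1}(\Omega)$, we study
\begin{equation}\label{eq_stokes}
\left\{
\begin{array}{rcl}
-\Delta u+\nabla p&=&f^N,\\
\dive u&=&0,
\end{array}
\right.
\quad\text{on }\Omega\setminus\bigcup_{i\in\mathcal I^N}\overline{B_i^N},
\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
with Dirichlet data on the holes. The model case is that of translations:
\begin{equation}\label{eq_translation}
u=v_i^N\in\R^3\quad\text{on }B_i^N,\qquad i\in\mathcal I^N.
\end{equation}
We denote by $V$ the space of divergence-free fields of $H^1_0(\Omega)$, extended by
zero, and by $V^N$ the subspace of those which vanish a.e.\ on all the holes. A field
$u^N\in V$ is a \emph{generalized solution} with source $f^N$ if
\begin{equation}\label{eq_weak}
\int_\Omega\nabla u^N:\nabla w=\langle f^N,w\rangle\qquad\forall\,w\in V^N.
\end{equation}
For any $u_*\in V$ there is exactly one generalized solution which equals $u_*$ on the
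holes. When $u_*=0$ we say that the holes are \emph{at rest}. For general data we define
the velocity $v_i^N$ of a hole as the mean of $u^N$ on $\partial B_i^N$, in agreement
with \eqref{eq_translation}. Our aim is to characterize the configurations for which the
limit $N\to\infty$ is obtained by adding up the Stokes drags of the individual holes.

\medskip

This question goes back to Marchenko and Khruslov \cite{MK64,MK74}. Periodic holes at rest
are treated by Allaire \cite{Allaire}, following the work of Cioranescu and Murat
\cite{CM} on the Laplace equation. Desvillettes, Golse and Ricci \cite{DGR} consider $N$
translating spheres of radius $1/N$ at mutual distances at least of order $N^{-1/3}$.
Other shapes and boundary conditions are handled in \cite{HMS,HMSp} under the same
separation. The starting point of the present paper is the theorem of Hillairet
\cite{Hil}, which allows much smaller distances. It concerns $N$ translating spheres of
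common radius $a^N\sim a/N$. Let $d^N$ be the smallest distance from a center to another
center or to $\partial\Omega$. The Stokes-Brinkman system is derived in \cite{Hil} when
$Nd^N\to\infty$ and
\begin{equation}\label{eq_count}
\sup_{x\in\Omega}\#\{i:\ |h_i^N-x|\leq\ell^N\}\leq CN(\ell^N)^3
\end{equation}
for some lengths $\ell^N$ satisfying
\begin{equation}\label{eq_Hil}
\ell^N\leq C(d^N)^{1/3},\qquad N^{1/6}\ell^N\to0.
\end{equation}
A counter-example is given there for $\ell^N\gg N^{1/6}\sqrt{d^N}$, and the necessity of
the second condition in \eqref{eq_Hil} is left open.

Later progress on the separation of the holes concerns mostly random configurations.
Convergence rates for identical moving spheres are obtained by Carrapatoso and Hillairet
\cite{CH} and by H\"ofer and Jansen \cite{HJ}, who also describe the fluctuations. Giunti
and H\"ofer \cite{GH} treat overlapping balls at rest, with Poisson centers and
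independent radii. In dimension three they need a moment of order $1+\beta$ on the radii,
with $\beta>0$. For the Laplace equation the first moment suffices \cite{GHV}; see also
\cite{Sato} for more general stationary perforations. As explained in \cite{GH}, the
scalar argument relies on the subadditivity of the capacity, which is not available under
the divergence constraint. The extra moment serves to control the geometry of the
clusters.

\medskip

We now list our assumptions. The drag on a ball is proportional to its radius, so we
weight the centers by the radii. We assume that, weakly as measures on $\R^3$,
\begin{equation}\label{H1}\tag{H1}
\begin{gathered}
\mu^N:=\sum_{i\in\mathcal I^N}a_i^N\delta_{h_i^N}\wto\mu,
\qquad\text{where }\mu(\partial\Omega)=0\text{ and}\\
\gamma(s):=\sup_{x\in\R^3}\int_{|x-y|<s}\frac{{\rm d}\mu(y)}{|x-y|}\longrightarrow0
\quad\text{as }s\to0.
\end{gathered}
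\end{equation}
The last property is the Kato condition. It holds for densities in $L^q(\Omega)$ with
$q>3/2$, and for the area measure of a compact smooth surface. Under \eqref{H1} the sums
$\sum_ia_i^N$ are bounded, and $a^N_{\max}:=\max_ia_i^N\to0$ since $\mu$ has no atom. On
the velocities we make the same assumption as in \cite{DGR,Hil}:
\begin{equation}\label{H2}\tag{H2}
\sup_N\sum_{i\in\mathcal I^N}a_i^N|v_i^N|^2<\infty,\qquad
\sum_{i\in\mathcal I^N}a_i^Nv_i^N\delta_{h_i^N}\wto J\quad\text{as measures.}
\end{equation}
The expected limit is the Stokes-Brinkman system
\begin{equation}\label{eq_SB}
\left\{
\begin{array}{rcl}
-\Delta\bar u+\nabla\bar p&=&f+6\pi(J-\bar u\mu),\\
\dive\bar u&=&0,
\end{array}
\right.
\quad\text{on }\Omega,\qquad\bar u=0\quad\text{on }\partial\Omega.
\end{equation}
It has a unique weak solution $\bar u\in V$, see Section \ref{sec_notations}. Finally, we
measure the influence on a hole of its neighbors by
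$$
\Phi_i^N(s):=\sum_{j\neq i,\ |h_i^N-h_j^N|<s}\frac{a_j^N}{d_{ij}^N},
\qquad d_{ij}^N:=|h_i^N-h_j^N|+a_i^N+a_j^N,
$$
and we introduce the non-clustering condition
\begin{equation}\label{NC}\tag{NC}
\lim_{s\to0}\ \limsup_{N\to\infty}\ \sum_{i\in\mathcal I^N}a_i^N\min\{1,\Phi_i^N(s)\}=0.
\end{equation}
We prove that this is the exact condition for \eqref{eq_SB} to hold.

\begin{theorem}\label{thm_main}
Assume \eqref{H1}. The following statements are equivalent.
\begin{itemize}
\item[(i)] The configurations satisfy \eqref{NC}.
\item[(ii)] Let $u^N$ be generalized solutions with sources $f^N$, given along any
subsequence. If $f^N\to f$ in $H^{-1}(\Omega)$, $u^N\wto\bar u$ in $H^1_0(\Omega)$ and
\eqref{H2} holds, then $\bar u$ is the solution to \eqref{eq_SB}.
\end{itemize}
\end{theorem}

Thus, under \eqref{H1}, \eqref{H2} and \eqref{NC}, and for a fixed source, the solutions
converge weakly to the solution to \eqref{eq_SB} if and only if they are bounded in
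$H^1_0(\Omega)$. This bound is automatic for holes at rest. For translations, it holds as
soon as the balls $B(h_i^N,\sigma a_i^N)$ are disjoint and contained in $\Omega$ for some
fixed $\sigma>1$. Indeed, by cutting off the vector potentials
$\frac12v_i^N\times(x-h_i^N)$ in these balls, one gets a lifting with energy at most
$C_\sigma\sum_ia_i^N|v_i^N|^2$. Rotating spheres are covered by (ii) as well. So are the
stationary Navier-Stokes equations, since $\dive(u^N\otimes u^N)$ converges strongly in
$H^{-1}(\Omega)$ when $u^N$ converges weakly in $H^1_0(\Omega)$.

Statement (ii) involves all Dirichlet data. If the holes are far apart at their own scale,
as they are in \cite{Hil}, translations alone detect the failure of \eqref{NC}. We call
the configurations \emph{separated} if
\begin{equation}\label{eq_sep}
\lim_{N\to\infty}\ \min_{i\neq j}\ \frac{|h_i^N-h_j^N|}{a_i^N+a_j^N}=+\infty.
\end{equation}

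\begin{theorem}\label{thm_sep}
Assume \eqref{H1} and \eqref{eq_sep}. Then \eqref{NC} is equivalent to each of the
following statements.
\begin{itemize}
\item[(a)] For every divergence-free $\varphi\in C_c^\infty(\Omega)$, the solutions to
\eqref{eq_stokes}-\eqref{eq_translation} with $f^N=0$ and $v_i^N=\varphi(h_i^N)$ converge
weakly in $H^1_0(\Omega)$ to the solution to \eqref{eq_SB} with $f=0$ and $J=\varphi\mu$.
\item[(b)] For every $f\in H^{-1}(\Omega)$, the solutions with source $f$ and holes at
rest converge weakly in $H^1_0(\Omega)$ to the solution to \eqref{eq_SB} with $J=0$.
\end{itemize}
\end{theorem}

We draw two consequences. The first one contains the theorem of \cite{Hil}.

\begin{corollary}\label{cor_det}
Consider $N$ holes of common radius $a^N$, with $Na^N\to a>0$, and translation velocities
$v_i^N$, such that \eqref{H1} and \eqref{H2} hold. Assume \eqref{eq_count} with
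\begin{equation}\label{eq_opt}
\ell^N=o\big(N^{1/6}\sqrt{d^N}\big).
\end{equation}
Then the solutions to \eqref{eq_stokes}-\eqref{eq_translation} with $f^N=f$ converge
weakly in $H^1_0(\Omega)$ to the solution to \eqref{eq_SB}. The statement is false if $o$
is replaced by $O$ in \eqref{eq_opt}.
\end{corollary}

When $Nd^N\to\infty$, the first condition in \eqref{eq_Hil} already implies
\eqref{eq_opt}. The second one is therefore not needed. The next result concerns random
holes.

\begin{corollary}\label{cor_random}
Let $(z_k,\varrho_k)_k$ be a stationary ergodic marked point process. Assume that the
points $z_k\in\R^3$ are distinct and form a locally finite set, and that
$\varrho_k\in(0,\infty)$. Set
$$
m:=\mathbb E\sum_{z_k\in[0,1)^3}\varrho_k .
$$
Let $u_\varepsilon$ be the solution with source $f$ for the holes
$B(\varepsilon z_k,\varepsilon^3\varrho_k)$, $\varepsilon z_k\in\Omega$, at rest. Almost
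surely, for all $f\in H^{-1}(\Omega)$, the following holds as $\varepsilon\to0$.
\begin{itemize}
\item If $m<\infty$, then $u_\varepsilon$ converges weakly to the solution $\bar u\in V$
to $-\Delta\bar u+6\pi m\bar u+\nabla\bar p=f$.
\item If $m=\infty$, then $u_\varepsilon\to0$ in $H^1_0(\Omega)$.
\end{itemize}
\end{corollary}

In dimension three, this removes both the extra moment and the independence assumptions
from the theorem of \cite{GH}.

Let us also state the limits of these results. They are restricted to spheres in $\R^3$,
and they provide neither a rate of convergence nor information on the pressure. Without
\eqref{eq_sep}, we do not know whether (b) alone implies \eqref{NC}.

\subsection{Outline of the proof}
Smallness conditions on local sums of capacities divided by distances are classical
sufficient conditions for the Laplace equation \cite{MK64,MK74}. As in \cite{GHV,GH}, we
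use \eqref{NC} to split the holes into good ones, which are separated, and bad ones,
whose radii have a small sum. Around the good holes we correct a test function with
truncated stokeslets, as in \cite{Allaire,DGR}. The difficulty is that nothing is known
about the geometry of the bad holes. They may form long chains, narrow channels or closed
cavities.

Our new ingredient does not depend on this geometry. The map $x\mapsto(1-r/|x|)_+x$ is
$1$-Lipschitz and collapses $B(0,r)$ to a point. It acts on divergence-free fields through
the classical Piola transform, and the transformed field vanishes on $B(0,r)$. We show that
in dimension three \emph{this transform does not increase the Dirichlet energy}. It can
thus be iterated any number of times. We collapse the bad holes one after the other, check
that the images of the good holes remain separated, build the usual corrector for these
images, and pull it back. The result vanishes on all the holes and has asymptotically
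minimal energy. This forces it to be close in $H^1$ to the explicit corrector of the good
holes alone.

For the converse, we sum stokeslets over a subfamily of holes chosen by a discrete
variational principle. A stokeslet has everywhere a positive component in the direction of
its force. If \eqref{NC} fails, the interactions between neighbors therefore add up to a
term which is absent from \eqref{eq_SB}.

\subsection{Notations}\label{sec_notations}
We often drop the exponent $N$ from $h_i^N$, $a_i^N$, $B_i^N$, $d_{ij}^N$, $\Phi_i^N$. The
mean of $z$ on $\partial B_i$ is $[z]_i$. We write $A\lesssim B$ if $A\leq CB$, where $C$
may depend on $\Omega$, on the bounds in the assumptions and on a fixed test function. It
never depends on $N$, on the indices of the holes or on the parameters $s$ and $L$. We fix
a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

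The space $V$ carries the norm $\|\nabla\cdot\|_{L^2}$. The set $\mathcal V$ of
divergence-free fields in $C_c^\infty(\Omega)$ is dense in $V$
\cite[Section III.4]{Galdi}. By Lemma \ref{lem_measure}, the elements of $V$ have a trace
in $L^2(\mu)$, and
$$
\mathcal E(u,w):=\int_\Omega\nabla u:\nabla w+6\pi\int u\cdot w\dd\mu
$$
is an equivalent scalar product on $V$. Assumption \eqref{H2} and the Cauchy-Schwarz
inequality give $|\int w\cdot{\rm d}J|\lesssim\|w\|_{L^2(\mu)}$ for continuous $w$, so that
$J\in H^{-1}(\Omega)$. The solution to \eqref{eq_SB} is the unique $\bar u\in V$ such that
\begin{equation}\label{eq_SBweak}
\mathcal E(\bar u,w)=\langle f,w\rangle+6\pi\int w\cdot{\rm d}J
\qquad\forall\,w\in\mathcal V.
\end{equation}

\subsection{Outline of the paper}
Section \ref{sec_analysis} contains the collapsing construction and the correctors for
separated holes. The two implications of Theorem \ref{thm_main} are proved in Sections
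\ref{sec_suff} and \ref{sec_nec}, the latter ending with the proof of Theorem
\ref{thm_sep}. The corollaries are proved in Section \ref{sec_ex}. Two lemmas on measures
are gathered in the appendix.

\section{Analysis of divergence-free fields vanishing on balls}\label{sec_analysis}

\subsection{Collapsing one ball}
Let $\mathcal L$ be the space of Lipschitz, compactly supported, divergence-free fields on
$\R^3$. Given $c\in\R^3$ and $r>0$, we write $\theta(x)=(1-r/|x-c|)_+$ and
$\omega=(x-c)/|x-c|$, and we set
\begin{align*}
\tau_{c,r}(x)&=c+\theta(x)(x-c),\\
\tau_{c,r}^*u(x)&=\big[\theta(x)^2\,\omega\otimes\omega
+\theta(x)(\mathbb I_3-\omega\otimes\omega)\big]\,u(\tau_{c,r}(x)).
\end{align*}
The map $\tau_{c,r}$ is continuous and constant on $B(c,r)$. Outside this ball its
differential is symmetric with eigenvalues $1,\theta,\theta$. Hence it is $1$-Lipschitz,
and it moves each point by at most $r$. The matrix in brackets is the cofactor matrix of
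$\nabla\tau_{c,r}$. It is Lipschitz, has norm at most $1$ and vanishes on $B(c,r)$. Thus
\begin{equation}\label{eq_pointwise}
|\tau_{c,r}^*u|\leq|u|\circ\tau_{c,r}\quad\text{on }\R^3,\qquad
\tau_{c,r}^*u=0\quad\text{on }B(c,r).
\end{equation}

\begin{lemma}\label{lem_collapse}
If $u\in\mathcal L$, then $\tau_{c,r}^*u\in\mathcal L$ and
\begin{equation}\label{eq_contraction}
\|\tau_{c,r}^*u\|_{L^2}\leq\|u\|_{L^2},\qquad
\|\nabla\tau_{c,r}^*u\|_{L^2}\leq\|\nabla u\|_{L^2}.
\end{equation}
Moreover, for every $\varphi\in C_c^\infty(\R^3;\R^3)$,
\begin{equation}\label{eq_close}
\Big|\int(\tau_{c,r}^*u-u)\cdot\varphi\Big|\leq3r\|u\|_{L^2}\|\nabla\varphi\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
We take $c=0$. We may assume that $u$ is smooth. Indeed, mollifications of $u$ converge
uniformly and in $H^1$, and their transforms converge uniformly with supports in a fixed
ball, so that all the statements pass to the limit.

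\smallskip
\emph{Step 1: Spherical coordinates.} For $t\geq0$ and $\omega\in\mathbb S^2$, let
$$
\alpha(t,\omega)=t^2\,u(t\omega)\cdot\omega,\qquad
\beta(t,\omega)=t\,(\mathbb I_3-\omega\otimes\omega)u(t\omega).
$$
These functions are smooth and vanish for large $t$. We denote $\partial_t$ by a prime, the
operators on the unit sphere by $\nabla_S$, $\dive_S$, $\curl_S$, and the integral on
$(0,\infty)\times\mathbb S^2$ for ${\rm d}t\dd\omega$ by $\iint$. Since $u$ is
divergence-free on $\R^3$,
\begin{equation}\label{eq_divsph}
\alpha'+\dive_S\beta=0,\qquad\int_{\mathbb S^2}\alpha(t,\omega)\dd\omega=0.
\end{equation}
Put $u_r=\tau_{0,r}^*u$, $u_0=u$ and $R=t+r$. At the point $R\omega$ we have
$\theta=t/R$, so that
$$
u_r(R\omega)=R^{-2}\alpha(t,\omega)\,\omega+R^{-1}\beta(t,\omega).
$$
Hence $\dive u_r=R^{-2}(\alpha'+\dive_S\beta)=0$ outside $B(0,r)$. As $u_r$ is Lipschitz
and vanishes on $B(0,r)$, it belongs to $\mathcal L$. Also,
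$\|u_r\|_{L^2}^2=\iint(R^{-2}\alpha^2+|\beta|^2)$ is nonincreasing in $r$.

\smallskip
\emph{Step 2: Monotonicity of the energy.} We have
$$
\curl u_r(R\omega)=R^{-2}(\curl_S\beta)\,\omega
+R^{-1}\omega\times\big(\beta'-R^{-2}\nabla_S\alpha\big).
$$
Since $u_r\in\mathcal L$, its energy $E(r):=\|\nabla u_r\|_{L^2}^2$ equals
$\|\curl u_r\|_{L^2}^2$, that is,
$$
E(r)=\iint\Big(R^{-2}|\curl_S\beta|^2+|\beta'-R^{-2}\nabla_S\alpha|^2\Big).
$$
This function is smooth for $r>0$. It is continuous at $r=0$ by dominated convergence,
because $\curl_S\beta=O(t)$ and $\nabla_S\alpha=O(t^2)$. Let $r>0$. By \eqref{eq_divsph},
$\int_{\mathbb S^2}\beta'\cdot\nabla_S\alpha=\int_{\mathbb S^2}\alpha\alpha''$. Two
integrations by parts in $t$, with $\alpha(0,\cdot)=0$, give
$$
-2\iint R^{-2}\alpha\alpha''=\iint\big(2R^{-2}|\alpha'|^2-6R^{-4}\alpha^2\big).
$$
Therefore
$$
E(r)=\iint\Big(|\beta'|^2+\frac{|\curl_S\beta|^2+2|\alpha'|^2}{R^2}
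+\frac{|\nabla_S\alpha|^2-6\alpha^2}{R^4}\Big).
$$
In this expression only $R$ depends on $r$. Since $\alpha(t,\cdot)$ has mean zero and the
first non-zero eigenvalue of $-\Delta_{\mathbb S^2}$ is $2$, we have
$\int_{\mathbb S^2}|\nabla_S\alpha|^2\geq2\int_{\mathbb S^2}\alpha^2$. We obtain
\begin{align*}
\frac{{\rm d}E}{{\rm d}r}
&=-\iint\Big(\frac{2|\curl_S\beta|^2+4|\alpha'|^2}{R^3}
+\frac{4|\nabla_S\alpha|^2-24\alpha^2}{R^5}\Big)\\
&\leq-4\iint\Big(\frac{|\alpha'|^2}{R^3}-\frac{4\alpha^2}{R^5}\Big)
=-4\iint\frac1{R^3}\Big(\alpha'-\frac{2\alpha}R\Big)^2\leq0.
\end{align*}
The last equality follows from $\iint R^{-4}\alpha\alpha'=2\iint R^{-5}\alpha^2$. This
proves \eqref{eq_contraction}.

\smallskip
\emph{Step 3: Distance to the identity.} We have
$\int u_r\cdot\varphi=\iint(\alpha\omega+R\beta)\cdot\varphi(R\omega)$, whence
$$
\Big|\frac{\rm d}{{\rm d}r}\int u_r\cdot\varphi\Big|
\leq\int_{\R^3}|u_r|\Big(|\nabla\varphi|+\frac{|\varphi|}{|x|}\Big)
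\leq3\|u\|_{L^2}\|\nabla\varphi\|_{L^2}
$$
by Step 1 and the Hardy inequality. Integrating in $r$ yields \eqref{eq_close}.
\end{proof}

\subsection{Collapsing a family of balls}

\begin{proposition}\label{prop_collapse}
Let $B(c_k,r_k)$, $1\leq k\leq n$, be arbitrary balls and let $\bar r=\sum_kr_k$. There
exist a $1$-Lipschitz map $T:\R^3\to\R^3$ with $|T(x)-x|\leq\bar r$ and a linear operator
$T^*:\mathcal L\to\mathcal L$ with the following properties.
\begin{itemize}
\item[i)] For $u\in\mathcal L$, the field $T^*u$ vanishes on all the balls, and
$|T^*u|\leq|u|\circ T$.
\item[ii)] For $u\in\mathcal L$ and $\varphi\in C_c^\infty(\R^3;\R^3)$,
$$
\|\nabla T^*u\|_{L^2}\leq\|\nabla u\|_{L^2},\qquad
\Big|\int(T^*u-u)\cdot\varphi\Big|\leq3\bar r\|u\|_{L^2}\|\nabla\varphi\|_{L^2}.
$$
\item[iii)] If $x\in\R^3$ and $b>0$ satisfy $\sum_kr_k/(|x-c_k|+b)\leq1/8$, then
$$
|T(x)-T(y)|\geq\tfrac12(|x-y|-b)\qquad\forall\,y\in\R^3.
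$$
\end{itemize}
\end{proposition}

\begin{proof}
Starting from $T_0={\rm id}$, we define $\tau_k=\tau_{T_{k-1}(c_k),r_k}$ and
$T_k=\tau_k\circ T_{k-1}$. We set $T=T_n$ and $T^*=\tau_1^*\tau_2^*\cdots\tau_n^*$. Each
$T_k$ is $1$-Lipschitz, and $|T(x)-x|\leq\bar r$. By \eqref{eq_pointwise},
$$
|T^*u|(x)\leq|\tau_k^*\cdots\tau_n^*u|(T_{k-1}(x))\leq|u|(T(x)),\qquad1\leq k\leq n.
$$
If $x\in B(c_k,r_k)$, then $T_{k-1}(x)\in B(T_{k-1}(c_k),r_k)$ and the middle term is zero.
This proves i). Item ii) follows from Lemma \ref{lem_collapse} and the identity
$T^*u-u=\sum_k(\tau_k^*-{\rm id})\tau_{k+1}^*\cdots\tau_n^*u$.

We turn to iii). We have $\tau_{c,r}(x)=x-r\,q(x-c)$ with $q(\xi)=\xi/M(\xi)$ and
$M(\xi)=\max\{r,|\xi|\}$. Clearly $|q|\leq1$, and
$$
|q(\xi)-q(\xi')|\leq\frac{|\xi-\xi'|}{M(\xi)}
+\frac{|\xi'|\,|M(\xi)-M(\xi')|}{M(\xi)M(\xi')}\leq\frac{2|\xi-\xi'|}{M(\xi)}.
$$
Distinguishing the cases $|\xi-\xi'|\geq|\xi|$ and $|\xi-\xi'|<|\xi|$, we deduce that
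$$
|q(\xi)-q(\xi')|\leq2\,\frac{|\xi-\xi'|+b}{|\xi|+b}.
$$
Hence the quantities $D_k(y):=|T_k(x)-T_k(y)|+b$ satisfy $D_k\leq D_0$ and
$$
D_k(y)\geq D_{k-1}(y)-2r_k\frac{D_{k-1}(y)}{D_{k-1}(c_k)}.
$$
If $D_l\geq D_0/2$ on $\R^3$ for all $l<k$, summing these inequalities gives
$$
D_k(y)\geq D_0(y)\Big(1-4\sum_{l\leq k}\frac{r_l}{D_0(c_l)}\Big)\geq\frac{D_0(y)}2.
$$
By induction $D_n\geq D_0/2$, which is iii).
\end{proof}

As an illustration, not used below, the Stokes capacity of any finite union of balls is
at most a universal constant times the sum of the radii. Indeed, let $w$ be a smooth field
in $\mathcal L$ which equals a unit vector $e$ on a ball containing the union. Then
$w-T^*w=e$ on the union, and ii) gives
$$
\|\nabla(w-T^*w)\|_{L^2}^2\leq2\int\nabla(w-T^*w):\nabla w
\leq6\bar r\,\|w\|_{L^2}\|\nabla\Delta w\|_{L^2}.
$$
The product of the last two norms is invariant under dilations of $w$.

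\subsection{Truncated stokeslets}
Let $\psi(t)=\frac12$ for $t\leq1$ and $\psi(t)=\frac3{4t}-\frac1{4t^3}$ for $t\geq1$. For
$e\in\R^3$ and $L\geq2$, we set
$$
U_L[e]=\curl\big(\chi(|x|/L)\,\psi(|x|)\,e\times x\big),\qquad
P_L[e]=\chi(|x|/L)\,\frac{3\,e\cdot x}{2|x|^3}.
$$
The field $U_L[e]$ belongs to $\mathcal L$, equals $e$ on $B(0,1)$ and vanishes outside
$B(0,2L)$. For $x=t\omega$ with $1\leq t\leq L$, the pair $(U_L[e],P_L[e])$ is the
classical Stokes flow around a translating sphere:
$$
U_L[e](x)=\Big(\frac3{2t}-\frac1{2t^3}\Big)(e\cdot\omega)\omega
+\Big(\frac3{4t}+\frac1{4t^3}\Big)\big(e-(e\cdot\omega)\omega\big).
$$
In particular,
\begin{equation}\label{eq_Ubounds}
|U_L[e](x)|\lesssim\frac{|e|}{1+|x|}\ \text{ on }\R^3,\qquad
e\cdot U_L[e](x)\geq\frac34\,\frac{|e|^2}{1+|x|}\ \text{ for }|x|\leq L.
\end{equation}
Let $G_L[e]=\Delta U_L[e]-\nabla P_L[e]$ for $|x|>1$, extended by zero. It is supported in
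$\{L\leq|x|\leq2L\}$, and $|G_L[e]|\lesssim|e|L^{-3}$. On the outer side of the unit sphere
we have $-\partial_tU_L[e]+P_L[e]\omega=\frac32e$. For any divergence-free
$z\in H^1_{loc}(\R^3)$, an integration by parts thus gives
\begin{equation}\label{eq_Green}
\int\nabla U_L[e]:\nabla z=\frac32\int_{\mathbb S^2}e\cdot z-\int G_L[e]\cdot z.
\end{equation}
Taking for $z$ a constant, and then $U_L[e]$, we find
\begin{equation}\label{eq_6pi}
\int G_L[e]=6\pi e,\qquad\int|\nabla U_L[e]|^2=\big(6\pi+O(1/L)\big)|e|^2.
\end{equation}

\subsection{Correctors for separated holes}

\begin{proposition}\label{prop_corr}
Let $\mu$ be as in \eqref{H1}. Let $(B(h_i,a_i))_{i\in\mathcal G^N}$ be families of balls,
centered in a fixed bounded set, which satisfy \eqref{eq_sep} and
$\sum_{i\in\mathcal G^N}a_i\delta_{h_i}\wto\mu$. Let $w\in\mathcal V$. For large $N$ there
exist $w^N\in\mathcal L$ and $g^N\in L^\infty(\R^3;\R^3)$, supported in a
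$o(1)$-neighborhood of the support of $w$, such that:
\begin{itemize}
\item[i)] $w^N=0$ on $B(h_i,a_i)$ and $g^N=0$ on $B(h_i,2a_i)$, for all
$i\in\mathcal G^N$;
\item[ii)] $w^N\wto w$ in $V$ and $\|\nabla w^N\|_{L^2}^2\to\mathcal E(w,w)$;
\item[iii)] for every bounded sequence $(z^N)$ in $V$,
$$
\int\nabla z^N:\nabla w^N=\int\nabla z^N:\nabla w+\int g^N\cdot z^N
-6\pi\sum_{i\in\mathcal G^N}a_iw(h_i)\cdot[z^N]_i+o(1);
$$
\item[iv)] if $\lim_{s\to0}\limsup_N\max_{i\in\mathcal G^N}\Phi_i(s)=0$, where $\Phi_i$
is computed within the family $\mathcal G^N$, then $g^N\to6\pi w\mu$ in $H^{-1}(\Omega)$.
\end{itemize}
\end{proposition}

\begin{proof}
All sums are taken over $\mathcal G^N$. We choose $L=L^N\to\infty$ so slowly that
$L\max_ia_i\to0$ and $|h_i-h_j|\geq4L(a_i+a_j)$ for $i\neq j$. The balls $B(h_i,2La_i)$ are
then disjoint.

We first make $w$ constant on the holes. With $y=x-h_i$, let
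$$
A_i(x)=\int_0^1t\,\big(w(h_i+ty)-w(h_i)\big)\times y\dd t .
$$
We have $\curl A_i=w-w(h_i)$, and $|\nabla^kA_i|\lesssim a_i^{2-k}$ on $B(h_i,2a_i)$ for
$k=0,1,2$. Hence
\begin{equation}\label{eq_flat}
\hat w^N:=w-\sum_i\curl\big(\chi(|x-h_i|/a_i)A_i\big)
\end{equation}
equals $w(h_i)$ on $B(h_i,a_i)$, and
$\|\hat w^N-w\|_{H^1}^2\lesssim\sum_ia_i^3\to0$. We set
$$
Z^N=\sum_iU_L[w(h_i)]\Big(\frac{x-h_i}{a_i}\Big),\qquad
g^N=\sum_i\frac1{a_i^2}G_L[w(h_i)]\Big(\frac{x-h_i}{a_i}\Big),
$$
and $w^N=\hat w^N-Z^N$. The terms of index $i$ vanish unless $B(h_i,2a_i)$ meets the
support of $w$. This gives the statement on the supports, and i) is clear.

By \eqref{eq_Ubounds} and \eqref{eq_6pi},
$$
\|Z^N\|_{L^2}^2\lesssim L\sum_ia_i^3\to0,\qquad
\|\nabla Z^N\|_{L^2}^2=6\pi\sum_ia_i|w(h_i)|^2+o(1)\to6\pi\int|w|^2\dd\mu.
$$
In particular $Z^N\wto0$, and ii) follows. Item iii) is obtained by rescaling
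\eqref{eq_Green} and summing over $i$.

For iv), we note that the $i$-th term of $g^N$ is supported in $\overline{B(h_i,2La_i)}$,
is bounded by $Ca_i(La_i)^{-3}$ and has integral $6\pi a_iw(h_i)$. So $g^N$ is bounded in
$L^1$ and $g^N\wto6\pi w\mu$ as measures. If $x\in B(h_i,2La_i)$ and $y\in B(h_j,2La_j)$
with $i\neq j$, then $|x-y|\geq|h_i-h_j|/2\geq d_{ij}/4$. Hence
$$
\iint_{|x-y|<2s}\frac{|g^N(x)|\,|g^N(y)|}{|x-y|}\dd x\dd y
\lesssim\sum_ia_i\Big(\frac1L+\Phi_i(4s)\Big),
$$
and Lemma \ref{lem_measure} ii) applies.
\end{proof}

\section{Proof of Theorem \ref{thm_main} -- Sufficiency}\label{sec_suff}

In this section we assume \eqref{H1} and \eqref{NC}. We begin by sorting the holes.

\begin{lemma}\label{lem_good}
There are partitions $\mathcal I^N=\mathcal G^N\cup\mathcal B^N$ such that the holes of
$\mathcal G^N$ satisfy \eqref{eq_sep}, $\bar r^N:=\sum_{j\in\mathcal B^N}a_j\to0$, and
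\begin{gather}
\lim_{s\to0}\ \limsup_{N\to\infty}\ \max_{i\in\mathcal G^N}\Phi_i(s)=0,\label{eq_G1}\\
\lim_{N\to\infty}\ \max_{i\in\mathcal G^N}\sum_{j\in\mathcal B^N}
\frac{a_j}{|h_i-h_j|+a_i}=0.\label{eq_G2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\lambda_0^N\to0$ be given by Lemma \ref{lem_meso}. Since $\Phi_i(s)$ is nondecreasing
in $s$, \eqref{NC} implies that $\epsilon^N:=\sum_ia_i\min\{1,\Phi_i(\lambda_0^N)\}\to0$.
We choose $\eta^N\in(0,1)$ with $\eta^N\to0$ and $\epsilon^N/\eta^N\to0$, and we set
$$
\mathcal G^N=\{i:\ \Phi_i(\lambda_0^N)\leq\eta^N\},\qquad
\mathcal B^N=\mathcal I^N\setminus\mathcal G^N.
$$
Then $\bar r^N\leq\epsilon^N/\eta^N\to0$. For $i\in\mathcal G^N$,
$$
\Phi_i(s)\leq\eta^N+\sum_{j:\ \lambda_0^N\leq|h_i-h_j|<s}\frac{a_j}{|h_i-h_j|},
$$
so that \eqref{eq_G1} follows from \eqref{eq_meso}. Next, for $i\in\mathcal G^N$ and any
$s>0$,
$$
\max_{j\neq i}\frac{a_j}{d_{ij}}\leq\Phi_i(s)+\frac{a^N_{\max}}s,\qquad
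\sum_{j\in\mathcal B^N}\frac{a_j}{d_{ij}}\leq\Phi_i(s)+\frac{\bar r^N}s.
$$
By \eqref{eq_G1}, both left-hand sides tend to zero uniformly in $i\in\mathcal G^N$. The
first one shows that $(a_i+a_j)/d_{ij}\to0$ uniformly for $i\neq j$ in $\mathcal G^N$,
which is \eqref{eq_sep}. It also shows that $|h_i-h_j|+a_i\geq d_{ij}/2$ for
$i\in\mathcal G^N$, $j\neq i$ and $N$ large. The second one then gives \eqref{eq_G2}.
\end{proof}

We fix $w\in\mathcal V$. As $\bar r^N\to0$, Proposition \ref{prop_corr} applies to the
holes of $\mathcal G^N$, and we denote by $w^N$ the corrector it provides. By
\eqref{eq_G1} and items iii)-iv), whenever $z^N\wto z$ in $V$, possibly along a
subsequence, we have
\begin{equation}\label{eq_key}
\int\nabla z^N:\nabla w^N=\mathcal E(z,w)
-6\pi\sum_{i\in\mathcal G^N}a_iw(h_i)\cdot[z^N]_i+o(1).
\end{equation}
The field $w^N$ need not vanish on the bad holes, so we cannot use it in \eqref{eq_weak}.
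The next proposition provides an admissible substitute.

\begin{proposition}\label{prop_test}
There exist $W^N\in V^N$ such that $\|\nabla(W^N-w^N)\|_{L^2}\to0$.
\end{proposition}

\begin{proof}
Let $T_N$ and $T_N^*$ be given by Proposition \ref{prop_collapse} for the balls
$(B_j)_{j\in\mathcal B^N}$, and let $\tilde h_i=T_N(h_i)$ for $i\in\mathcal G^N$. Since
$|\tilde h_i-h_i|\leq\bar r^N$, we have
$\sum_{i\in\mathcal G^N}a_i\delta_{\tilde h_i}\wto\mu$. By \eqref{eq_G2}, for large $N$ we
may apply Proposition \ref{prop_collapse} iii) with $x=h_i$ and $b=a_i$. This yields
$$
|\tilde h_i-\tilde h_j|\geq\tfrac12(|h_i-h_j|-a_i),\qquad i,j\in\mathcal G^N.
$$
So the balls $B(\tilde h_i,a_i)$, $i\in\mathcal G^N$, are separated. Let $\tilde w^N$ be
the corrector of $w$ given by Proposition \ref{prop_corr} for these balls. We set
$$
W^N=T_N^*\tilde w^N.
$$

This field is divergence-free and vanishes on the bad holes. It vanishes on the good holes
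as well, because $|W^N|\leq|\tilde w^N|\circ T_N$ and
$T_N(B_i)\subset B(\tilde h_i,a_i)$. By the same inequality, its support lies within
distance $\bar r^N$ of that of $\tilde w^N$, hence in $\Omega$ for large $N$. Thus
$W^N\in V^N$.

Items ii) of Propositions \ref{prop_collapse} and \ref{prop_corr} show that
$W^N-\tilde w^N\to0$ in the sense of distributions and that
$$
\limsup_{N\to\infty}\|\nabla W^N\|_{L^2}^2\leq\mathcal E(w,w).
$$
In particular $W^N\wto w$ in $V$. Taking $z^N=W^N$ in \eqref{eq_key}, we get
$\int\nabla W^N:\nabla w^N\to\mathcal E(w,w)$. Consequently,
$$
\limsup_{N\to\infty}\|\nabla(W^N-w^N)\|_{L^2}^2
\leq\mathcal E(w,w)-2\mathcal E(w,w)+\mathcal E(w,w)=0.
$$
\end{proof}

We can now prove that (i) implies (ii). Let $u^N$ and $f^N$ be as in (ii). By
\eqref{eq_weak}, Proposition \ref{prop_test} and \eqref{eq_key},
$$
\langle f^N,W^N\rangle=\int\nabla u^N:\nabla w^N+o(1)
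=\mathcal E(\bar u,w)-6\pi\sum_{i\in\mathcal G^N}a_iw(h_i)\cdot v_i^N+o(1).
$$
The left-hand side tends to $\langle f,w\rangle$. By \eqref{H2} and the Cauchy-Schwarz
inequality, $\sum_{i\in\mathcal B^N}a_i|v_i^N|\lesssim(\bar r^N)^{1/2}\to0$. So the sum on
the right-hand side tends to $\int w\cdot{\rm d}J$, and we obtain \eqref{eq_SBweak}.

\section{Proof of Theorem \ref{thm_main} -- Necessity}\label{sec_nec}

The next proposition produces solutions whose limit $\bar u=0$ violates
\eqref{eq_SBweak}. It therefore completes the proof of Theorem \ref{thm_main}.

\begin{proposition}\label{prop_nec}
Assume that \eqref{H1} holds and \eqref{NC} fails. Along a subsequence, there exist
generalized solutions $\zeta^N$, with sources $f^N\to f$ in $H^{-1}(\Omega)$, which are
bounded in $L^\infty$, converge weakly to $0$ in $V$, satisfy \eqref{H2}, and are such that
\begin{equation}\label{eq_defect}
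\langle f,w\rangle+6\pi\int w\cdot{\rm d}J>0\qquad\text{for some }w\in\mathcal V.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Choice of a scale.} The limit in $s$ in \eqref{NC} exists by monotonicity.
Let $c_0>0$ be such that it exceeds $3c_0$. As $\mu$ is concentrated on $\Omega$, there is
a compact set $K\subset\Omega$ with $\mu^N(\R^3\setminus K)<c_0$ for large $N$. Let
$\mathcal K^N=\{i:h_i\in K\}$. For each $s>0$, we have
$\sum_{i\in\mathcal K^N}a_i\min\{1,\Phi_i(s)\}\geq2c_0$ for infinitely many $N$. Hence,
along a subsequence, we can find $\lambda=\lambda^N\to0$, larger than the $\lambda_0^N$ of
Lemma \ref{lem_meso}, such that
\begin{equation}\label{eq_fail}
\sum_{i\in\mathcal K^N}a_i\min\{1,\Phi_i(\lambda)\}\geq2c_0.
\end{equation}
By that lemma, $\delta^N:=\lambda^{-1}\sup_x\mu^N(B(x,10\lambda))\to0$. In particular we
may assume that $a^N_{\max}\leq\lambda/2$.

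\smallskip
\emph{Step 2: Choice of a subfamily.} Let $k_{ij}=1/d_{ij}$ if $i\neq j$ and
$|h_i-h_j|<\lambda$, and $k_{ij}=0$ otherwise. Among the subsets of $\mathcal K^N$, let
$\mathcal S$ maximize
$$
2\sum_{i\in\mathcal S}a_i-\sum_{i,j\in\mathcal S}a_ia_jk_{ij}.
$$
We set $\Psi_j=\sum_{i\in\mathcal S}a_ik_{ij}$ for $j\in\mathcal I^N$. By removing or
adding one index, we see that
$$
\Psi_j\leq1\ \text{ for }j\in\mathcal S,\qquad
\Psi_j\geq1\ \text{ for }j\in\mathcal K^N\setminus\mathcal S.
$$
Since $k_{ij}=k_{ji}$, we also have
$\sum_{i\in\mathcal S}a_i\Phi_i(\lambda)=\sum_{j\in\mathcal I^N}a_j\Psi_j$. So the
contributions of $\mathcal S$ and of $\mathcal K^N\setminus\mathcal S$ to \eqref{eq_fail}
are both at most $\sum_{j\in\mathcal I^N}a_j\Psi_j$, and
\begin{equation}\label{eq_interaction}
\sum_{j\in\mathcal I^N}a_j\Psi_j\geq c_0.
\end{equation}

\smallskip
\emph{Step 3: Construction of $\zeta^N$.} We fix a unit vector $e$. With
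$L_i=2\lambda/a_i$, we set
$$
Z_i=U_{L_i}[e]\Big(\frac{x-h_i}{a_i}\Big),\qquad\zeta^N=\sum_{i\in\mathcal S}Z_i,\qquad
f^N=-\sum_{i\in\mathcal S}\frac1{a_i^2}G_{L_i}[e]\Big(\frac{x-h_i}{a_i}\Big).
$$
These fields are supported within distance $4\lambda$ of $K$, so that $\zeta^N\in V$ for
large $N$. By \eqref{eq_Green},
\begin{equation}\label{eq_zeta}
\int\nabla\zeta^N:\nabla z=6\pi\sum_{i\in\mathcal S}a_i\,e\cdot[z]_i+\int f^N\cdot z
\qquad\forall\,z\in V.
\end{equation}
Thus $\zeta^N$ is a generalized solution with source $f^N$.

Given $x$, let $t_j=a_j+|x-h_j|$ and let $i\in\mathcal S$ minimize $t_i$. By
\eqref{eq_Ubounds}, $|Z_j(x)|\lesssim a_j/t_j$. If $j\in\mathcal S\setminus\{i\}$ and
$Z_j(x)\neq0$, then $d_{ij}\leq t_i+t_j\leq2t_j<10\lambda$. Therefore
$$
|\zeta^N(x)|\lesssim1+\sum_{j\in\mathcal S\setminus\{i\},\ |h_i-h_j|<10\lambda}
\frac{a_j}{d_{ij}}\leq1+\Psi_i+\delta^N\lesssim1.
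$$
As $f^N$ is bounded in $L^1$, the choice $z=\zeta^N$ in \eqref{eq_zeta} shows that
$\zeta^N$ is bounded in $V$. Moreover $\|\zeta^N\|_{L^1}\lesssim\lambda^2\sum_ia_i\to0$,
so that $\zeta^N\wto0$. The velocities $[\zeta^N]_j$ are bounded, hence \eqref{H2} holds
after a further extraction.

We may also assume that $\sum_{i\in\mathcal S}a_i\delta_{h_i}\wto\nu$, where
$0\leq\nu\leq\mu$. By \eqref{eq_6pi}, $f^N\wto f:=-6\pi e\nu$ as measures. Since
$|f^N|\lesssim\lambda^{-3}\sum_ia_i\mathbf 1_{B(h_i,4\lambda)}$, we have, as soon as
$4\lambda<s$,
$$
\int_{|x-y|<2s}\frac{|f^N(y)|}{|x-y|}\dd y
\lesssim\sum_{i:\ |x-h_i|<3s}\frac{a_i}{\max\{|x-h_i|,\lambda\}}.
$$
By \eqref{eq_meso} and Lemma \ref{lem_measure} ii), $f^N\to f$ in $H^{-1}(\Omega)$.

\smallskip
\emph{Step 4: Proof of \eqref{eq_defect}.} Let $w\in\mathcal V$ be equal to $e$ near $K$.
Such a field is obtained by cutting off the vector potential $\frac12e\times x$. Let
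$i\in\mathcal S$, $j\in\mathcal I^N$ and $N$ be large. There are three cases.
\begin{itemize}
\item If $j=i$, then $w(h_j)\cdot[Z_i]_j=1$.
\item If $j\neq i$ and $|h_i-h_j|<\lambda$, then $w(h_j)=e$. On $\partial B_j$ we have
$|x-h_i|\leq2\lambda$ and $a_i+|x-h_i|\leq d_{ij}$. By \eqref{eq_Ubounds},
$w(h_j)\cdot[Z_i]_j\geq\frac34a_ik_{ij}$.
\item If $|h_i-h_j|\geq\lambda$, then $|x-h_i|\geq\lambda/2$ on $\partial B_j$, so that
$|[Z_i]_j|\lesssim a_i/\lambda$. This term is zero unless $|h_i-h_j|<10\lambda$.
\end{itemize}
We multiply by $a_j$, sum over $i$ and $j$, and use \eqref{eq_interaction}:
$$
\sum_{j\in\mathcal I^N}a_jw(h_j)\cdot[\zeta^N]_j
\geq\sum_{i\in\mathcal S}a_i+\frac34c_0-C\delta^N.
$$
In the limit, $\int w\cdot{\rm d}J\geq\nu(\R^3)+\frac34c_0$. On the other hand,
$\langle f,w\rangle=-6\pi\nu(\R^3)$. This proves \eqref{eq_defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sep}]
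Under \eqref{eq_sep}, Proposition \ref{prop_corr} applies with
$\mathcal G^N=\mathcal I^N$.

\smallskip
\emph{Condition \eqref{NC} implies} (a). Let $\hat\varphi^N$ be obtained from $\varphi$ by
\eqref{eq_flat}. For large $N$ it belongs to $V$ and equals $\varphi(h_i)$ on $B_i$, and
it converges to $\varphi$ in $V$. So the solutions $u^N$ in (a) exist and are bounded in
$V$. Assumption \eqref{H2} holds with $J=\varphi\mu$, and Theorem \ref{thm_main} applies.

\smallskip
\emph{Statement} (a) \emph{implies} (b). The field $u^N-\hat\varphi^N$ is the solution for
holes at rest with source $\Delta\hat\varphi^N$, and
$\Delta\hat\varphi^N\to\Delta\varphi$ in $V'$. By (a), its weak limit $\bar u-\varphi$
satisfies $\mathcal E(\bar u-\varphi,w)=\langle\Delta\varphi,w\rangle$ for all
$w\in\mathcal V$. The solution operators $V'\to V$, for holes at rest and for
\eqref{eq_SB} with $J=0$, have norm at most one. Hence (b) holds for $f=\Delta\varphi$. It
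extends to all $f$ because $\Delta\mathcal V$ is dense in $V'$.

\smallskip
\emph{Statement} (b) \emph{implies \eqref{NC}.} Assume that (b) holds and \eqref{NC} fails.
Let $\zeta^N$, $f^N$, $f$, $J$, $w$ be given by Proposition \ref{prop_nec}, and $w^N$,
$g^N$ by Proposition \ref{prop_corr}. Let $W^N\in V^N$ be the solution for holes at rest
with source $-\Delta w+6\pi w\mu$. By (b), $W^N\wto w$. As $w^N\in V^N$, we get
$$
\|\nabla(W^N-w^N)\|_{L^2}^2
=\mathcal E(w,W^N)-2\mathcal E(w,w^N)+\|\nabla w^N\|_{L^2}^2\longrightarrow0.
$$

Let $\chi_j=\chi(|x-h_j|/a_j)$. Since $\zeta^N$ is divergence-free,
$\nabla\chi_j\cdot\zeta^N$ has mean zero on the annulus
$B(h_j,2a_j)\setminus\overline{B_j}$. By the theorem of Bogovskii
\cite[Theorem III.3.1]{Galdi} and scaling, it is the divergence of a field $b_j$ in $H^1_0$
of this annulus, with $\|\nabla b_j\|_{L^2}\lesssim\|\nabla\chi_j\cdot\zeta^N\|_{L^2}$. We
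set $y^N=\sum_j(\chi_j\zeta^N-b_j)$. For large $N$ the terms of this sum have disjoint
supports, and those which are not zero are supported in $\Omega$. Thus $y^N\in V$,
$\zeta^N-y^N\in V^N$, and
$$
\|\nabla y^N\|_{L^2}^2\lesssim\|\nabla\zeta^N\|_{L^2}^2
+\|\zeta^N\|_{L^\infty}^2\sum_ja_j\lesssim1,\qquad
\|y^N\|_{L^2}\lesssim a^N_{\max}\|\nabla y^N\|_{L^2}\to0.
$$
We have $g^N\cdot y^N=0$ and $[y^N]_j=[\zeta^N]_j$. So Proposition \ref{prop_corr} iii)
gives
$$
\int\nabla y^N:\nabla w^N\longrightarrow-6\pi\int w\cdot{\rm d}J.
$$
On the other hand, the equations satisfied by $\zeta^N$ and $W^N$ give
$$
\int\nabla y^N:\nabla W^N=\langle f^N,W^N\rangle-\mathcal E(w,\zeta^N-y^N)
\longrightarrow\langle f,w\rangle.
$$
The two limits are equal since $W^N-w^N\to0$ in $V$. This contradicts \eqref{eq_defect}.
\end{proof}

\section{Two applications}\label{sec_ex}

\subsection{On assumption \eqref{eq_count}}
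We prove Corollary \ref{cor_det}. Set
$$
\xi^N=\frac{(\ell^N)^2}{N^{1/3}d^N},
$$
so that \eqref{eq_opt} reads $\xi^N\to0$. Taking for $x$ one of the centers in
\eqref{eq_count}, we find $\ell^N\gtrsim N^{-1/3}$. Hence $Nd^N\gtrsim1/\xi^N\to\infty$. For
large $N$ the balls $B(h_i,2a^N)$ are then disjoint and contained in $\Omega$, so the
solutions are bounded in $V$.

It remains to check \eqref{NC}. By a volume argument, the $k$-th nearest neighbor of $h_i$
is at distance $\gtrsim k^{1/3}d^N$. There are at most $M=CN(\ell^N)^3$ centers within
distance $\ell^N$ of $h_i$. Their contribution to $\Phi_i(s)$ is bounded, up to a constant,
by
$$
\frac1{Nd^N}\sum_{k\leq M}k^{-1/3}\lesssim\frac{M^{2/3}}{Nd^N}\lesssim\xi^N.
$$
For $t\geq\ell^N$, \eqref{eq_count} and a covering argument show that $B(h_i,t)$ contains
$\lesssim Nt^3$ centers. Summing over dyadic shells, we obtain
$$
\max_i\Phi_i(s)\lesssim\xi^N+s^2.
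$$
So \eqref{NC} holds, and the convergence follows from Theorem \ref{thm_main}.

For the optimality we use the clusters of \cite[Section 6.2]{Hil}. Let
$[0,1]^3\subset\Omega$ and $N=n^3p^3$, with integers $n,p\to\infty$, and let
$N^{-1}\ll d^N\ll N^{-1/3}$. We split $[0,1]^3$ into $n^3$ equal cubes. At the center of
each of them we place $p^3$ holes of radius $1/N$ on a cubic grid of step $d^N$. Then
\eqref{H1} and \eqref{eq_sep} hold, and so does \eqref{eq_count} with $\ell^N=1/n$. Each
hole has $p^3-1$ neighbors within distance $\sqrt3\,pd^N\to0$. Hence, for fixed $s$ and
large $N$,
$$
\min_i\Phi_i(s)\gtrsim\frac{p^2}{Nd^N}=\xi^N.
$$
For these configurations, \eqref{NC} is thus equivalent to $\xi^N\to0$. The choice
$d^N=p^2/N$ is admissible and gives $\xi^N=1$. By Theorem \ref{thm_sep}, the convergence to
\eqref{eq_SB} then fails for some bounded translation velocities satisfying \eqref{H2}.

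\subsection{On stationary random holes}
We prove Corollary \ref{cor_random}. We use the ergodic theorem in the following form,
which follows from \cite[Theorem 12.2.IV]{DVJ} applied to boxes with rational vertices. If
$\Xi$ is a stationary ergodic random measure on $\R^3$ with finite intensity $m_\Xi$, then,
almost surely,
\begin{equation}\label{eq_ergodic}
\varepsilon^3\,\Xi(\varepsilon^{-1}A)\longrightarrow m_\Xi|A|
\quad\text{for all bounded Borel sets $A$ with $|\partial A|=0$.}
\end{equation}

Assume first that $m<\infty$. Applied to $\Xi=\sum_k\varrho_k\delta_{z_k}$,
\eqref{eq_ergodic} gives \eqref{H1} with $\mu=m\mathbf 1_\Omega\dd x$. It also shows that,
almost surely, all the numbers
$$
M_k:=\sup_{t>0}\ t^{-3}\sum_{l\neq k,\ |z_l-z_k|\leq t}\varrho_l
$$
are finite. Indeed the sum is $O(t^3)$ for large $t$, and it vanishes for small $t$ because
the points are distinct and locally finite. For $h_k=\varepsilon z_k$ and
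$a_k=\varepsilon^3\varrho_k$, an integration by parts in $t$ yields
$$
\Phi_k(s)\leq\varepsilon^2\sum_{0<|z_l-z_k|<s/\varepsilon}\frac{\varrho_l}{|z_l-z_k|}
\leq\frac32M_ks^2.
$$
The random measure
$$
\Xi_s=\sum_k\varrho_k\min\{1,\tfrac32M_ks^2\}\,\delta_{z_k}
$$
is a translation-covariant function of the process, hence it is stationary and ergodic. Its
intensity $m(s)$ tends to zero with $s$, by dominated convergence. By \eqref{eq_ergodic},
almost surely, for all rational $s>0$,
$$
\limsup_{\varepsilon\to0}\sum_{\varepsilon z_k\in\Omega}a_k\min\{1,\Phi_k(s)\}
\leq m(s)|\Omega|.
$$
So, on a single event of probability one, \eqref{H1} and \eqref{NC} hold along every
sequence $\varepsilon\to0$. Since $u_\varepsilon$ is bounded in $V$, Theorem
\ref{thm_main} gives the first statement.

Assume now that $m=\infty$. For $n\geq1$, we keep only the points with $\varrho_k\leq n$
which are at distance at least $1/n$ from all the others. This defines a stationary ergodic
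process, with a finite parameter $m_n$, and $m_n\to\infty$ by monotone convergence. Let
$u_{\varepsilon,n}$ be the associated solutions and $\bar u_n$ their weak limit. The norm
$\|\nabla u_\varepsilon\|_{L^2}$ is the norm of $f$ as a linear form on the fields of $V$
which vanish on the holes. It can only increase when holes are removed. Hence
$$
\limsup_{\varepsilon\to0}\|\nabla u_\varepsilon\|_{L^2}^2
\leq\lim_{\varepsilon\to0}\langle f,u_{\varepsilon,n}\rangle=\langle f,\bar u_n\rangle.
$$
Finally,
$\|\nabla\bar u_n\|_{L^2}^2+6\pi m_n\|\bar u_n\|_{L^2}^2=\langle f,\bar u_n\rangle$. So
$\bar u_n\wto0$ in $V$ and $\langle f,\bar u_n\rangle\to0$, which proves the second
statement.

\appendix

\section{Auxiliary lemmas on measures}

We assume \eqref{H1} throughout. The first lemma is standard potential theory. For a finite
positive measure $\nu$ and $s\in(0,\infty]$, we set
$$
I_s(\nu)=\iint_{|x-y|<2s}\frac{{\rm d}\nu(x)\dd\nu(y)}{|x-y|}.
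$$

\begin{lemma}\label{lem_measure}
The following statements hold.
\begin{itemize}
\item[i)] There is a constant $C$ such that
$\|\varphi\|_{L^2(\mu)}\leq C\|\nabla\varphi\|_{L^2}$ for all
$\varphi\in C_c^\infty(\Omega)$.
\item[ii)] Let $g^N\in L^\infty(\R^3;\R^3)$ be supported in a fixed ball and bounded in
$L^1$. Assume that $g^N\wto g$ as measures, with $|g|\leq C\mu$, and that
$$
\lim_{s\to0}\ \limsup_{N\to\infty}I_s(|g^N|\dd x)=0.
$$
Then $g^N\to g$ in $H^{-1}(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega)$, let $\varphi_s(x)$ be the mean of $\varphi$ on
$B(x,s)$, and let $\varphi_\infty=0$. Integrating along rays from $x$ gives
$$
|\varphi(x)-\varphi_s(x)|\leq\frac1{4\pi}\int_{B(x,s)}
\frac{|\nabla\varphi(z)|}{|x-z|^2}\dd z.
$$
We have $\int_{\R^3}|x-z|^{-2}|y-z|^{-2}\dd z=C/|x-y|$. So the Cauchy-Schwarz inequality
yields, with a universal constant,
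\begin{equation}\label{eq_potential}
\int|\varphi-\varphi_s|\dd\nu\leq C\,I_s(\nu)^{1/2}\|\nabla\varphi\|_{L^2}.
\end{equation}

By \eqref{H1}, the potential $\int|x-y|^{-1}\dd\mu(y)$ is bounded. Writing
$2|\varphi(x)||\varphi(y)|\leq|\varphi(x)|^2+|\varphi(y)|^2$, we get
$I_\infty(|\varphi|\mu)\leq C\|\varphi\|_{L^2(\mu)}^2$. Then i) follows from
\eqref{eq_potential} with $\nu=|\varphi|\mu$ and $s=\infty$.

For ii), we fix $s<\infty$. The functions $\varphi_s$ with $\|\nabla\varphi\|_{L^2}\leq1$
are uniformly bounded and uniformly Lipschitz. Hence $\langle g^N-g,\varphi_s\rangle\to0$
uniformly in such $\varphi$. By \eqref{eq_potential},
$$
\limsup_{N\to\infty}\|g^N-g\|_{H^{-1}(\Omega)}
\lesssim\limsup_{N\to\infty}I_s(|g^N|\dd x)^{1/2}+\gamma(2s)^{1/2},
$$
and we let $s\to0$.
\end{proof}

The second lemma states that $\mu^N$ inherits the Kato condition above some vanishing
scale.

\begin{lemma}\label{lem_meso}
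There is a sequence $\lambda_0^N\to0$ of positive numbers such that, for any sequence
$\lambda^N\to0$ with $\lambda^N\geq\lambda_0^N$,
\begin{equation}\label{eq_meso}
\lim_{s\to0}\ \limsup_{N\to\infty}\ \sup_{x\in\R^3}\
\sum_{j:\ |x-h_j|<s}\frac{a_j}{\max\{|x-h_j|,\lambda^N\}}=0.
\end{equation}
Moreover, $\sup_x\mu^N(B(x,10\lambda^N))/\lambda^N\to0$.
\end{lemma}

\begin{proof}
For integers $1\leq k\leq n$, the function $\kappa_{k,n}(x)=\chi(k|x|)/\max\{|x|,1/n\}$ is
continuous and compactly supported. Hence $\kappa_{k,n}*\mu^N\to\kappa_{k,n}*\mu$ uniformly
on $\R^3$, and $\kappa_{k,n}*\mu\leq\gamma(2/k)$. We choose an increasing sequence $(N_n)$
such that
$$
\sup_{\R^3}\kappa_{k,n}*\mu^N\leq\gamma(2/k)+1/n\qquad
\text{for all }k\leq n\text{ and }N\geq N_n.
$$
We set $\lambda_0^N=1/n$ for $N_n\leq N<N_{n+1}$. For $s\leq1/k$, the upper limit in
\eqref{eq_meso} is then at most $\gamma(2/k)$, which proves \eqref{eq_meso}. The last
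statement follows because the sum in \eqref{eq_meso} is at least
$\mu^N(B(x,10\lambda^N))/(10\lambda^N)$ when $10\lambda^N<s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allaire}
G.~Allaire, \emph{Homogenization of the Navier-Stokes equations in open sets perforated
with tiny holes. I. Abstract framework, a volume distribution of holes}, Arch. Rational
Mech. Anal. \textbf{113} (1990), 209--259.

\bibitem{CH}
K.~Carrapatoso and M.~Hillairet, \emph{On the derivation of a Stokes-Brinkman problem from
Stokes equations around a random array of moving spheres}, Comm. Math. Phys. \textbf{373}
(2020), 265--325.

\bibitem{CM}
D.~Cioranescu and F.~Murat, \emph{Un terme \'etrange venu d'ailleurs}, in: Nonlinear
partial differential equations and their applications, Coll\`ege de France Seminar,
Vol.~II, Pitman, 1982, 98--138.

\bibitem{DVJ}
D.~J. Daley and D.~Vere-Jones, \emph{An introduction to the theory of point processes,
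Vol.~II}, 2nd ed., Springer, 2008.

\bibitem{DGR}
L.~Desvillettes, F.~Golse and V.~Ricci, \emph{The mean-field limit for solid particles in a
Navier-Stokes flow}, J. Stat. Phys. \textbf{131} (2008), 941--967.

\bibitem{Galdi}
G.~P. Galdi, \emph{An introduction to the mathematical theory of the Navier-Stokes
equations. Steady-state problems}, 2nd ed., Springer, 2011.

\bibitem{GH}
A.~Giunti and R.~M. H\"ofer, \emph{Homogenisation for the Stokes equations in randomly
perforated domains under almost minimal assumptions on the size of the holes}, Ann. Inst.
H. Poincar\'e C Anal. Non Lin\'eaire \textbf{36} (2019), 1829--1868.

\bibitem{GHV}
A.~Giunti, R.~M. H\"ofer and J.~J.~L. Vel\'azquez, \emph{Homogenization for the Poisson
equation in randomly perforated domains under minimal assumptions on the size of the
holes}, Comm. Partial Differential Equations \textbf{43} (2018), 1377--1412.

\bibitem{Hil}
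M.~Hillairet, \emph{On the homogenization of the Stokes problem in a perforated domain},
Arch. Ration. Mech. Anal. \textbf{230} (2018), 1179--1228; arXiv:1604.04379.

\bibitem{HMS}
M.~Hillairet, A.~Moussa and F.~Sueur, \emph{On the effect of polydispersity and rotation on
the Brinkman force induced by a cloud of particles on a viscous incompressible flow},
Kinet. Relat. Models \textbf{12} (2019), 681--701.

\bibitem{HJ}
R.~M. H\"ofer and J.~Jansen, \emph{Convergence rates and fluctuations for the
Stokes-Brinkman equations as homogenization limit in perforated domains}, Arch. Ration.
Mech. Anal. \textbf{248} (2024); arXiv:2004.04111.

\bibitem{HMSp}
R.~M. H\"ofer, A.~Mecherbet and G.~Sperone, \emph{Effective Brinkman's term for the
steady-state Navier-Stokes equations with prescribed flux or pressure drop in a junction of
pipes}, arXiv:2608.03672.

\bibitem{MK64}
V.~A. Marchenko and E.~Ya. Khruslov, \emph{Boundary-value problems with fine-grained
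boundary} (Russian), Mat. Sb. (N.S.) \textbf{65(107)} (1964), 458--472.

\bibitem{MK74}
V.~A. Marchenko and E.~Ya. Khruslov, \emph{Boundary value problems in domains with a
fine-grained boundary} (Russian), Naukova Dumka, Kiev, 1974.

\bibitem{Sato}
N.~Sato, \emph{Homogenization for the Poisson equation in domains perforated by random
closed sets}, arXiv:2602.19579.

\end{thebibliography}

\end{document}
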